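\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\cT{\mathcal{T}}
\def\cP{\mathcal{P}}
\def\cG{\mathcal{G}}
\def\cF{\mathcal{F}}
\def\cE{\mathcal{E}}
\def\ci{\mathrm{CI}}
\def\ex{\mathrm{ex}}
\def\one{\mathbf{1}}
\def\bD{\boldsymbol{\Delta}}

\title{Optimal Inference with Synthetic Data\\ without Splitting the Error Budget}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Synthetic data can replace real data on a new task once its error has been calibrated on related historical tasks. Tan and Zrnic proved that this gives confidence intervals with coverage $1-(\alpha_1+\alpha_2+\alpha_3)$ when the tasks and their datasets are exchangeable. Only $\alpha_3$ pays for the variation between tasks; the rest is lost to estimation noise. We show that this loss can be avoided. Our procedure spends the whole budget $\alpha$ on the variation between tasks and has finite-sample coverage $1-\alpha$. Only the tasks need to be exchangeable, and the historical datasets may have any sizes and any dependence on one another. The key step is an inequality showing that a Laplace-smoothed quantile inherits exponential moment bounds from its inputs. For smooth unimodal distributions of the real--synthetic gap, we also prove that the width is optimal. Given classical confidence intervals at noise scale $\sigma$, our excess over the oracle width is linear in $\sigma$ with the best possible constant, whereas every split of the budget loses a further factor $\sqrt{\log(1/\sigma)}$. Given unbiased sub-Gaussian estimates from $T$ tasks, the optimal excess is of order $\sigma^{4/3}+1/T$, and we attain it.
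\end{abstract}

\section{Introduction}

Language models are now used to simulate survey respondents and to judge the outputs of other models. The resulting data is cheap, but it is biased by an unknown amount. When a question has no real data at all, this bias has to be learned from other questions on which both real and synthetic answers were recorded.

Tan and Zrnic \cite{TZ} turned this idea into a general method. They form a level-$\alpha_1$ interval for the synthetic estimand of the new task, and a level-$\alpha_2$ interval for the real--synthetic gap on each of $T$ historical tasks. They then take order statistics of the historical endpoints at level $\alpha_3$. Their main theorem gives coverage at least $1-(\alpha_1+\alpha_2+\alpha_3)$, provided the task--dataset pairs are exchangeable. If only the tasks are exchangeable, they shrink $\alpha_2$ to $\alpha_2/T$.

Splitting the budget costs width twice: each historical gap is padded by a high-confidence margin, and the padded gaps are cut at a level below $\alpha$. In the simulations of \cite{TZ}, intervals with nominal coverage $80\%$ cover more than $96\%$ of the time. Their analysis is not the cause. If all historical intervals fail together with probability $\alpha_2$ and are exact otherwise, the miscoverage can be about $\alpha_2+(1-\alpha_2)\alpha_3$. A real improvement therefore needs a different procedure.

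We give such a procedure and prove matching lower bounds.
\begin{itemize}
\item \emph{Validity (Theorem~\ref{thm:main}).} The procedure calibrates at the full level $\alpha$ and covers with probability at least $1-\alpha$. It needs exchangeability of the tasks only, uses no Bonferroni correction, and allows arbitrary dependence between the historical datasets. We also bound its overcoverage and its width, with no condition on the distribution of the gaps.
\item \emph{Optimality (Theorem~\ref{thm:opt}).} Suppose the gap density is smooth and unimodal, and measure width in excess of the best interval for someone who knows this density. Given normal intervals with standard error $\sigma$, our excess is $(2\sqrt{2/\pi}+o(1))\sigma+O(1/T)$. The constant is the best possible, and so is the order $1/T$. By contrast, the method of \cite{TZ} has excess at least $(2-o(1))\sigma\sqrt{2\log(1/\sigma)}$ for every split (Proposition~\ref{prop:old}). Given unbiased sub-Gaussian estimates, the optimal excess is $\Theta(\sigma^{4/3}+1/T)$, and the same procedure attains it.
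\end{itemize}
For means of $n$ bounded observations, the dependence on $n$ thus improves from $\sqrt{\log n/n}$ to $n^{-2/3}$. If the datasets are also independent, a second procedure achieves $1/n$ (Theorem~\ref{thm:means}).

\subsection{Preview of inference without splitting}

Suppose we would like to use a threshold $q$, but only have an estimate $\hat q$ satisfying
\begin{equation}\label{eq:preview}
\E\, e^{(q-\hat q)/h}\le 1
\end{equation}
for some $h>0$. This asks much less than a confidence bound does. An unbiased normal estimate with standard error $\sigma$ satisfies \eqref{eq:preview} after adding $\sigma^2/(2h)$, which is far below $\sigma$ when $h\gg\sigma$.

Now let $W$ be an independent standard Laplace variable. The probability that $\hat q+hW$ falls below a given point is a concave increasing function of $e^{-\hat q/h}$. By Jensen's inequality, $\hat q+hW$ is stochastically larger than $q+hW$. So after a small random shift, the estimated threshold is as safe as the true one, and no error probability has been spent.

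It remains to obtain \eqref{eq:preview} when $q$ is a quantile of the unobserved historical gaps. We take $q$ to be a quantile smoothed by the same Laplace distribution. We show that if $\hat q$ is this smoothed quantile of estimated gaps, then
\[
e^{(q-\hat q)/h}\le\sum_{j=1}^T\pi_j\,e^{(\text{gap}_j-\text{estimate}_j)/h},
\]
with weights $\pi_j$ that sum to one and depend on the true gaps alone. Taking expectations, \eqref{eq:preview} passes from the individual tasks to the quantile, whatever the dependence between their errors.

\subsection{Related work}

\paragraph{Calibration on historical tasks.}
Besides \cite{TZ}, the closest results are by Huang, Wu, and Wang \cite{HWW} and by Lin, Wang, and Iyengar \cite{LWI}. With i.i.d.\ tasks and independent datasets, they combine historical confidence sets of coverage $1-\lambda$ with calibration at level $\alpha(1-\lambda)$. This improves on the additive tradeoff $\alpha-\lambda$. Their coverage bounds have remainders of order at least $T^{-1/2}$. Huang and Wang \cite{HW} use both tradeoffs when some real data is available for the target. All of these methods calibrate at a level below $\alpha$, and Proposition~\ref{prop:old} shows that both tradeoffs give suboptimal width. Following \cite{LWI}, we measure the gap from the synthetic estimate, which removes the need for $\alpha_1$.

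\paragraph{Conformal prediction with latent targets.}
Zheng, Zhou, and Zhu \cite{ZZZ} cover a latent parameter by inverting conformal sets for an observable response, built at one or several levels below $\alpha$. They require a known forward model and conditionally independent responses. Einbinder et al.\ \cite{Ein} give conditions under which calibration on noisy labels remains valid for clean labels. Zhang and Tuoto \cite{ZT} use symmetry of the errors to cover the means of units whose own responses are observed. Our guarantee needs no model for the noise and no condition on the shape of the gap distribution.

\paragraph{E-values, smoothing, and risk control.}
Condition \eqref{eq:preview} is an exponential stochastic inequality \cite{ESI}, and Lemma~\ref{lem:env} is the usual calibration of p-values into e-values \cite{VW}. Removing the slack in such a bound by external noise is the idea behind the randomized Markov inequality of Ramdas and Manole \cite{RM}. Smoothed empirical distribution functions go back to Nadaraya \cite{Nad}, and the property of the Laplace density that we use also underlies differential privacy \cite{DMNS}. The first step in the proof of Theorem~\ref{thm:main} is conformal risk control \cite{CRC}, and its weighted form follows \cite{Barber,Far}. To our knowledge, the use of Lemma~\ref{lem:key} to join these tools, and the optimal widths in Theorem~\ref{thm:opt}, are new.

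\section{Preliminaries}

We work in the model of \cite{TZ}. A task is a pair $\cT_j=(\theta_j,\cP_j)$ consisting of a real-valued functional and a distribution, and we also write $\theta_j$ for the value $\theta_j(\cP_j)$. Tasks $1,\dots,T$ are historical. Task $T+1$ is the current one, with target $\theta^*=\theta_{T+1}$. For every $j\in[T+1]$ we draw a fresh synthetic dataset $\tilde S_j$ of size $N$ from the generator $\cG_{\cT_j}$, independently given the tasks. Define
\[
\tilde\theta_j=\theta_j(\tilde S_j),\qquad \Delta_j=\theta_j-\tilde\theta_j .
\]
Unlike in \cite{TZ}, here $\tilde\theta_j$ is the synthetic \emph{estimate}, so it is observed.

Each historical task has a real dataset $S_j$ of size $n_j$. Let $\cF$ be the $\sigma$-field generated by all tasks, sample sizes, and synthetic datasets. Sampling from $\cP_j$ is understood conditionally: given $\cF$, the dataset $S_j$ consists of $n_j$ i.i.d.\ draws from $\cP_j$. We assume nothing about the joint law of $S_1,\dots,S_T$. For instance, the same respondents may answer every survey question.

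\begin{assumption}[Exchangeable tasks]\label{ass:exch}
The tasks $\cT_1,\dots,\cT_{T+1}$ are exchangeable.
\end{assumption}

This is the weaker of the two conditions in \cite{TZ}. It implies that $\Delta_1,\dots,\Delta_{T+1}$ are exchangeable. As in \cite{TZ}, we can also call a classical inference method at any level. We need only the one-sample version.

\begin{assumption}[Classical intervals]\label{ass:ci}
For each $j\in[T]$ and $\lambda\in(0,1)$, we can compute from $S_j$ a nonempty interval with $P\big(\theta_j\in[L_j(\lambda),U_j(\lambda)]\mid\cF\big)\ge1-\lambda$.
\end{assumption}

Our procedure uses these intervals through the following summary. Throughout, $h>0$ is a non-random bandwidth.

\begin{definition}
An \emph{envelope} for $\theta_j$ is a pair of random variables $\hat\theta_j^L\in[-\infty,\infty)$ and $\hat\theta_j^U\in(-\infty,\infty]$ such that $\hat\theta_j^L\le\hat\theta_j^U$ and
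\[
\E\big[e^{(\theta_j-\hat\theta_j^U)/h}\mid\cF\big]\le1,\qquad \E\big[e^{(\hat\theta_j^L-\theta_j)/h}\mid\cF\big]\le1 .
\]
\end{definition}

\begin{lemma}\label{lem:env}
Suppose Assumption~\ref{ass:ci} holds, and let $\psi:(0,1)\to(0,\infty)$ be nonincreasing with $\int_0^1\psi=1$. With $\lambda$ ranging over the rationals in $(0,1)$, an envelope is given by
\[
\hat\theta_j^L=\inf_\lambda\{L_j(\lambda)+h\log\psi(\lambda)\},\qquad \hat\theta_j^U=\sup_\lambda\{U_j(\lambda)-h\log\psi(\lambda)\}.
\]
\end{lemma}

\begin{proof}
Some rational $\lambda$ has $\psi(\lambda)\le1$, so $\hat\theta_j^L\le\hat\theta_j^U$. Let $Z=e^{(\theta_j-\hat\theta_j^U)/h}$. If $Z>\psi(\lambda)$ then $\theta_j>U_j(\lambda)$, so $P(Z>\psi(\lambda)\mid\cF)\le\lambda$. Let $\ell(t)$ be the Lebesgue measure of $\{\psi>t\}$. Every rational $\lambda\in(\ell(t),1)$ has $\psi(\lambda)\le t$, and hence $P(Z>t\mid\cF)\le\ell(t)$. Integrating over $t\geq 0$ gives $\E[Z\mid\cF]\le\int_0^1\psi=1$. The lower endpoint is symmetric.
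\end{proof}

\begin{example}[Intervals with known radii]\label{ex:ci}
Suppose the intervals are $\hat\theta_j\pm\sigma r(\lambda)$, with $r\ge0$ nonincreasing and $\int_0^1e^{\sigma r/h}<\infty$. Taking $\psi\propto e^{\sigma r/h}$ gives the envelope $\hat\theta_j\pm h\log\int_0^1e^{\sigma r(\lambda)/h}\,d\lambda$.
\end{example}

\begin{example}[Sub-Gaussian estimates]\label{ex:sg}
If $\E[e^{s(\hat\theta_j-\theta_j)}\mid\cF]\le e^{s^2\sigma_j^2/2}$ for all $s\in\R$, then $\hat\theta_j\pm\sigma_j^2/(2h)$ is an envelope by definition. For a sample mean of data in $[0,1]$, Hoeffding's lemma gives $\sigma_j^2=1/(4n_j)$. With $n_j=1000$ and $h=0.02$, the padding is about $0.006$. Hoeffding's interval at level $0.02$ has radius about $0.048$.
\end{example}

\begin{example}[Estimated standard errors]
Suppose the intervals are $\hat\theta_j\pm\hat\sigma_j\sqrt{2\log(1/\lambda)}$, where $\hat\sigma_j$ depends on the data. Taking $\psi(\lambda)=(1-\kappa)\lambda^{-\kappa}$ for a fixed $\kappa\in(0,1)$ gives the envelope $\hat\theta_j\pm\{\hat\sigma_j^2/(2\kappa h)-h\log(1-\kappa)\}$.
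\end{example}

Intervals whose radii grow polynomially in $1/\lambda$ can give infinite envelopes. Section~\ref{sec:heavy} handles them.

\section{Valid inference at the full level}

Let $F$ be the standard Laplace distribution function, with density $F'(u)=\frac12e^{-|u|}$. Fix $\alpha\in(0,1)$ and set $m=(T+1)\alpha/2-1$. For $y\in(-\infty,\infty]^T$, define the smoothed quantile
\begin{equation}\label{eq:Q}
Q(y)=\inf\Big\{q\in\R:\ \sum_{j=1}^TF\Big(\frac{y_j-q}{h}\Big)\le m\Big\},
\end{equation}
with $\inf\emptyset=\infty$. It is nondecreasing in each coordinate. If $m>0$ and $y$ is finite, $Q(y)$ is the unique point at which the sum equals $m$, and can be found by bisection. The procedure is stated in Algorithm~\ref{alg:main}.

\begin{algorithm}[t]
\caption{Inference without splitting the error budget}\label{alg:main}
\begin{algorithmic}[1]
\Require tasks $\cT_1,\dots,\cT_{T+1}$, real datasets $S_1,\dots,S_T$, generator $\cG$, bandwidth $h$, level $\alpha$
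\State Generate synthetic data and compute $\tilde\theta_j$ for each $j\in[T+1]$
\State Compute an envelope $(\hat\theta_j^L,\hat\theta_j^U)$ for each $j\in[T]$, for example by Lemma~\ref{lem:env}
\State Set $\hat\Delta_j^L=\hat\theta_j^L-\tilde\theta_j$ and $\hat\Delta_j^U=\hat\theta_j^U-\tilde\theta_j$
\State Set $\hat\Delta^L=-Q(-\hat\Delta_1^L,\dots,-\hat\Delta_T^L)$ and $\hat\Delta^U=Q(\hat\Delta_1^U,\dots,\hat\Delta_T^U)$
\State Draw $W\sim F$ independently of everything else
\Ensure $\ci=\tilde\theta_{T+1}+hW+[\hat\Delta^L,\hat\Delta^U]$
\end{algorithmic}
\end{algorithm}

As a benchmark, let $\Delta^L=-Q(-\Delta_1,\dots,-\Delta_T)$ and $\Delta^U=Q(\Delta_1,\dots,\Delta_T)$. These are the endpoints that the algorithm would use if the historical estimands were known exactly.

\begin{theorem}\label{thm:main}
Suppose Assumption~\ref{ass:exch} holds. For every $h>0$ and any envelopes, in particular those obtained from Assumption~\ref{ass:ci}, Algorithm~\ref{alg:main} satisfies
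\[
P(\theta^*\in\ci)\ge1-\alpha .
\]
Suppose in addition that $(T+1)\alpha>2$ and that, for a constant $\eta\geq 0$ and all $j\in[T]$,
\begin{equation}\label{eq:eta}
\E\big[e^{(\hat\theta_j^U-\theta_j)/h}\mid\cF\big]\le e^\eta,\qquad \E\big[e^{(\theta_j-\hat\theta_j^L)/h}\mid\cF\big]\le e^\eta .
\end{equation}
Then
\[
P(\theta^*\notin\ci)\ge e^{-\eta}\Big(\alpha-\frac2{T+1}\Big)\qquad\text{and}\qquad \E\big[\,|\ci|\,\big|\,\cF\big]\le\Delta^U-\Delta^L+2h\eta .
\]
\end{theorem}

In Example~\ref{ex:sg} with $\sigma_j\le\sigma$, we can take $\eta=\sigma^2/h^2$. Estimation noise then adds at most $2\sigma^2/h$ to the expected width, and for $h\gg\sigma$ the coverage lies essentially in $[1-\alpha,\,1-\alpha+\frac2{T+1}]$. In \cite{TZ}, such a two-sided guarantee is obtained only for the sample statistic of the new task, and not for its population value.

The proof rests on one property of $F$. Since $e^{-|v|}F'(u)\le F'(u+v)\le e^{|v|}F'(u)$, integrating over $v$ between $0$ and $s$ gives
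\begin{equation}\label{eq:tangent}
F'(u)(1-e^{-s})\ \le\ F(u+s)-F(u)\ \le\ F'(u)(e^s-1)\qquad\text{for all }u,s\in\R .
\end{equation}

\begin{lemma}\label{lem:key}
Let $m>0$ and $x\in\R^T$. There are positive weights $\pi_1,\dots,\pi_T$, summing to one and depending only on $x$, such that for every $y\in(-\infty,\infty]^T$,
\[
e^{(Q(x)-Q(y))/h}\le\sum_{j=1}^T\pi_je^{(x_j-y_j)/h},\qquad e^{(Q(y)-Q(x))/h}\le\sum_{j=1}^T\pi_je^{(y_j-x_j)/h}.
\]
\end{lemma}

\begin{proof}
Put $u_j=(x_j-Q(x))/h$ and $\pi_j=F'(u_j)/\sum_iF'(u_i)$. First let $y$ be finite, and put $s_j=(y_j-x_j)/h$ and $t=(Q(y)-Q(x))/h$. Both $\sum_jF(u_j)$ and $\sum_jF(u_j+s_j-t)$ equal $m$. Applying \eqref{eq:tangent} with $u=u_j$ and $s=s_j-t$, and summing over $j$, we get
\[
\sum_j\pi_j(1-e^{t-s_j})\le0\le\sum_j\pi_j(e^{s_j-t}-1).
\]
These are the two claims. If $y$ has an infinite coordinate, the second claim is trivial. For the first, truncate $y$ at a level $M$, use the monotonicity of $Q$, and let $M\to\infty$.
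\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $m\le0$ then $\ci=\R$, so assume $m>0$. Let
\[
u=\frac{\Delta_{T+1}-\Delta^U}{h},\qquad t=\frac{\hat\Delta^U-\Delta^U}{h}.
\]
The variable $u$ is $\cF$-measurable. Since $W$ is independent of everything else, the probability that $\theta^*$ lies above $\ci$ is
\[
P\big(\Delta_{T+1}>\hat\Delta^U+hW\big)=\E F(u-t).
\]

We first bound $\E F(u)$. For $\mu\in\{m,m+1\}$, let $q_\mu$ solve $\sum_{j=1}^{T+1}F((\Delta_j-q)/h)=\mu$. It is a symmetric function of the $T+1$ gaps, so exchangeability gives $\E F((\Delta_{T+1}-q_\mu)/h)=\mu/(T+1)$. At $q=\Delta^U$, the same sum lies between $m$ and $m+1$. Hence $q_{m+1}\le\Delta^U\le q_m$, and
\begin{equation}\label{eq:oracle}
\frac\alpha2-\frac1{T+1}\le\E F(u)\le\frac\alpha2 .
\end{equation}

Next, apply Lemma~\ref{lem:key} with $x_j=\Delta_j$ and $y_j=\hat\Delta_j^U$. The weights are $\cF$-measurable and $x_j-y_j=\theta_j-\hat\theta_j^U$. The envelope property therefore gives $\E[e^{-t}\mid\cF]\le1$. By the upper bound in \eqref{eq:tangent}, which extends to $s=-\infty$ by continuity,
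\begin{equation}\label{eq:transfer}
\E[F(u-t)\mid\cF]\le F(u)+F'(u)\big(\E[e^{-t}\mid\cF]-1\big)\le F(u).
\end{equation}
By \eqref{eq:oracle}, $\theta^*$ lies above $\ci$ with probability at most $\alpha/2$. Changing all signs, and using the symmetry of $W$, gives the same bound for $\theta^*$ lying below $\ci$. This proves the coverage guarantee.

Now assume \eqref{eq:eta}. The envelopes are then finite, and the second inequality of Lemma~\ref{lem:key} gives $\E[e^t\mid\cF]\le e^\eta$. The lower bound in \eqref{eq:tangent}, applied at the point $u-\eta$ with $s=\eta-t$, yields
\[
\E[F(u-t)\mid\cF]\ge F(u-\eta)\ge e^{-\eta}F(u),
\]
where the last step uses $F'\le F$. By \eqref{eq:oracle}, the probability of missing on each side is at least $e^{-\eta}(\frac\alpha2-\frac1{T+1})$. Moreover, since $F(-v)=1-F(v)$,
\[
\sum_{j=1}^TF\Big(\frac{\hat\Delta_j^U-\hat\Delta^L}{h}\Big)\ge\sum_{j=1}^TF\Big(\frac{\hat\Delta_j^L-\hat\Delta^L}{h}\Big)=T-m>m .
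\]
Thus $\hat\Delta^L<\hat\Delta^U$. The two ways of missing are disjoint, which gives the lower bound on miscoverage. Finally, Jensen's inequality gives $\E[t\mid\cF]\le\eta$, that is, $\E[\hat\Delta^U\mid\cF]\le\Delta^U+h\eta$. Adding the corresponding bound for $-\hat\Delta^L$ gives the bound on the width.
\end{proof}

\paragraph{Removing the random shift.}
The variable $W$ moves the interval without changing its width. One may instead drop $W$ and widen both ends by $h\tau$, for a fixed $\tau>0$. Since $\one\{u-t>\tau\}\le F(u-t)/F(\tau)$, the miscoverage is then at most $\alpha/(1-e^{-\tau}/2)$.

\section{Optimality of the width}\label{sec:opt}

We now ask how short a valid interval can be. Suppose each historical task provides an estimate $\hat\theta_j$ with error $\varepsilon_j=\hat\theta_j-\theta_j$, so that we observe $Y_j=\hat\theta_j-\tilde\theta_j=\Delta_j+\varepsilon_j$. A \emph{rule} is any jointly measurable, possibly randomized, map from $(Y_1,\dots,Y_T)$ to a set $C\subseteq\R$. The set reported for $\theta^*$ is $\tilde\theta_{T+1}+C$. We consider two classes of error distributions:
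\begin{align*}
\cE_{\rm CI}&=\big\{\text{laws of }\varepsilon:\ P(|\varepsilon|>\sigma r(\lambda))\le\lambda\text{ for all }\lambda\in(0,1)\big\},\\
\cE_{\rm SG}&=\big\{\text{laws of }\varepsilon:\ \E e^{s\varepsilon}\le e^{s^2\sigma^2/2}\text{ for all }s\in\R\big\}.
\end{align*}
Here $r\ge0$ is a fixed nonincreasing function with $\int_0^1e^r<\infty$, and we write $\bar r=\int_0^1r$. The first class expresses exactly Assumption~\ref{ass:ci} for the intervals $\hat\theta_j\pm\sigma r(\lambda)$. For normal intervals, $r(\lambda)=z_{1-\lambda/2}$ and $\bar r=\sqrt{2/\pi}$.

A rule is \emph{valid for $\cE$} if $P(\Delta_{T+1}\in C)\ge1-\alpha$ whenever the pairs $(\Delta_j,\varepsilon_j)$, $j\in[T+1]$, are i.i.d.\ and the law of $\varepsilon_j$ given $\Delta_j$ lies in $\cE$. Requiring coverage only for i.i.d.\ pairs makes the lower bounds stronger. Let $C_h$ denote Algorithm~\ref{alg:main} with $h=\sigma^{2/3}$, using the envelopes of Example~\ref{ex:ci} for $\cE_{\rm CI}$ and of Example~\ref{ex:sg} for $\cE_{\rm SG}$. It is valid by Theorem~\ref{thm:main}, whose proof uses only exchangeability of the gaps and the envelope property given the gaps.

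We evaluate width in a \emph{reference model}. In it, the gaps are i.i.d.\ with density $g$ and distribution function $G$. The errors are $\varepsilon_j=\sigma\xi_j$, where the $\xi_j$ are i.i.d., independent of the gaps, and have a fixed mean-zero law with $\sigma\xi_j$ in the class under study. Let $a<b$ be the $\frac\alpha2$ and $1-\frac\alpha2$ quantiles of $G$.

\begin{assumption}[Regular gap distribution]\label{ass:reg}
The density $g$ is unimodal and twice continuously differentiable, with a finite second moment and $\int|g''|<\infty$. Also, $g(a)=g(b)=:c$ and $g'(a)>0>g'(b)$.
\end{assumption}

Every normal density qualifies. Under this assumption, $I=[a,b]$ is the shortest set of probability $1-\alpha$. Define
\[
\ex(C)=\E|C|-(b-a),\qquad \ex^*(\cE)=\inf\{\ex(C):C\text{ is valid for }\cE\},
\]
with the expectation taken in the reference model. The rules in the infimum may be tailored to this model. Below, $K$ denotes a constant that depends only on $g$, $\alpha$, $r$, and the law of $\xi_j$, and may change from line to line.

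\begin{theorem}\label{thm:opt}
Suppose Assumption~\ref{ass:reg} holds. There is a constant $K$ such that the following hold for all $\sigma\le1/K$ and $T\ge K$.
\begin{enumerate}
\item[(a)] For classical intervals,
\[
(2\bar r-o(1))\,\sigma+\frac1{KT}\ \le\ \ex^*(\cE_{\rm CI})\ \le\ \ex(C_h)\ \le\ 2\bar r\sigma+K\Big(\sigma^{4/3}+\frac1T\Big),
\]
where $o(1)\to0$ as $\sigma\to0$, uniformly in $T$.
\item[(b)] For sub-Gaussian estimates,
\[
\frac1K\Big(\sigma^{4/3}+\frac1T\Big)\ \le\ \ex^*(\cE_{\rm SG})\ \le\ \ex(C_h)\ \le\ K\Big(\sigma^{4/3}+\frac1T\Big).
\]
\item[(c)] If $C$ is valid for $\cE_{\rm SG}$ and $\E|C\triangle I|\le s$ for some $s\in[\sigma,1/K]$, then $\ex(C)\ge\sigma^2/(Ks)$.
\end{enumerate}
\end{theorem}

The leading term $2\bar r\sigma$ in (a) is the width of one historical interval, averaged over all confidence levels. This is the exact first-order price of not observing the gaps. Part (c) shows that any rule achieving the rate $\sigma^{4/3}$ must differ from $I$ by order $\sigma^{2/3}$ on average. A displacement of the size $hW$ is therefore unavoidable. The lower bounds hold at each fixed reference model, and not only in the worst case.

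We next compare with methods that use historical intervals at one level $\lambda$.

\begin{prop}\label{prop:old}
In the setting of Theorem~\ref{thm:opt}(a), fix $\lambda\in(0,1)$. Let $C=J+[-\sigma r(\lambda),\sigma r(\lambda)]$, where $J$ is a nonempty interval computed from $Y_1,\dots,Y_T$ that satisfies $P(Y_{T+1}\in J)\ge1-\alpha(1-\lambda)$ in the reference model. Then
\[
\ex(C)\ge\frac{\alpha\lambda}{c}+2\sigma r(\lambda)-K\sigma^2 .
\]
For normal intervals, this is at least $(2-o(1))\,\sigma\sqrt{2\log(1/\sigma)}$, uniformly in $\lambda$ and $T$.
\end{prop}

Even with noiseless synthetic data, Algorithm~1 of \cite{TZ} has this form. There $\lambda=\alpha_2$, and $J$ is the conformal interval at level $\alpha_3\le\alpha-\lambda\le\alpha(1-\lambda)$. The proposition also covers calibration at the level $\alpha(1-\lambda)$ used in \cite{HWW,LWI,HW}. With a fixed split, the excess width does not tend to zero.

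\section{Extensions}

We treat tasks that are not exchangeable, vector-valued targets, heavy-tailed intervals, and bounded means with independent datasets. The proofs of the theorems and propositions are in Appendix~\ref{app}.

\subsection{Beyond exchangeability}

Fix $w_1,\dots,w_T\in[0,1]$, set $w_{T+1}=1$, and let $\bar w_j=w_j/\sum_{i=1}^{T+1}w_i$. In \eqref{eq:Q}, replace the constraint by $\sum_{j=1}^T\bar w_jF((y_j-q)/h)+\bar w_{T+1}\le\alpha/2$. Let $\bD=(\Delta_1,\dots,\Delta_{T+1})$, and let $\bD^i$ be this vector with entries $i$ and $T+1$ swapped.

\begin{theorem}\label{thm:weighted}
For any joint distribution of the tasks and any envelopes, the weighted version of Algorithm~\ref{alg:main} satisfies
\[
P(\theta^*\in\ci)\ge1-\alpha-2\sum_{i=1}^T\bar w_i\,d_{\rm TV}(\bD,\bD^i).
\]
\end{theorem}

The corresponding penalty in \cite{TZ} is computed from estimated endpoints, so unequal sample sizes can make it positive even for exchangeable tasks. Here it involves the gaps only.

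\subsection{Multi-dimensional targets}

Suppose $\theta_j\in\R^d$. Fix a norm and a center $z\in\R^d$, and let $R_j=\|\Delta_j-z\|$. A confidence region for $\theta_j$ gives an upper confidence bound for $R_j$, by maximizing $\|t-\tilde\theta_j-z\|$ over $t$ in the region. Lemma~\ref{lem:env} turns these bounds into $\hat R_j$ with $\E[e^{(R_j-\hat R_j)/h}\mid\cF]\le1$. Define $Q$ with $m=(T+1)\alpha-1$. The scores $R_j$ are exchangeable, so \eqref{eq:oracle} and \eqref{eq:transfer} apply to them with $\alpha$ in place of $\alpha/2$. Hence
\[
\big\{t:\ \|t-\tilde\theta_{T+1}-z\|\le Q(\hat R_1,\dots,\hat R_T)+hW\big\}
\]
covers $\theta^*$ with probability at least $1-\alpha$.

\subsection{Heavy-tailed intervals}\label{sec:heavy}

The classical intervals may be very wide, or unreliable, at extremely small levels. Those levels can be ignored at a cost that does not depend on $T$.

\begin{prop}\label{prop:heavy}
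Fix a rational $\delta\in(0,1)$. Suppose Assumption~\ref{ass:exch} holds, and Assumption~\ref{ass:ci} holds for $\lambda\ge\delta$. If the infimum and supremum in Lemma~\ref{lem:env} are restricted to $\lambda\ge\delta$, then Algorithm~\ref{alg:main} has coverage at least $1-\alpha-\sqrt{8\delta}$.
\end{prop}

\subsection{Bounded means with independent datasets}

The lower bounds of Section~\ref{sec:opt} concern rules that see only the estimates $Y_j$ and know only the stated error class. With more structure, one can do better. Suppose all data lie in $[0,1]$, each $\theta_j$ is a mean, and $n_j\ge n$ for a fixed $n$. Write $S_j=(X_1^j,\dots,X_{n_j}^j)$. We can then simulate the missing dataset for every candidate value of $\theta^*$. This device goes back to Dempster \cite{Dem}, and it gives a randomized counterpart of the inversion in \cite{ZZZ}.

Draw independent uniform variables $V_{ji}$ on $[0,1]$ for $j\in[T+1]$ and $i\in[n]$. Set
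\[
Y_j=\frac1n\sum_{i=1}^n\one\{V_{ji}\le X_i^j\}-\tilde\theta_j\quad(j\in[T]),\qquad H(t)=\frac1n\sum_{i=1}^n\one\{V_{T+1,i}\le t\}.
\]
Assume that $k=\lfloor(T+1)\alpha/2\rfloor$ is at least $1$. In terms of the order statistics of $Y_1,\dots,Y_T$, report
\[
\ci'=\big\{t\in[0,1]:\ Y_{(k)}\le H(t)-\tilde\theta_{T+1}\le Y_{(T+1-k)}\big\}.
\]

\begin{theorem}\label{thm:means}
Suppose Assumption~\ref{ass:exch} holds and $S_1,\dots,S_T$ are independent given $\cF$. Then
\[
P(\theta^*\in\ci')\ge1-\alpha,\qquad \E|\ci'|\le\E[Y_{(T+1-k)}-Y_{(k)}]+\frac1{n+1}.
\]
Suppose further that the tasks are i.i.d., that the gaps satisfy Assumption~\ref{ass:reg}, and that given $\tilde\theta_j$, the estimand $\theta_j$ has an $M$-Lipschitz density on $\R$. Then $\E|\ci'|\le b-a+K(1/n+1/T)$, where $K$ also depends on $M$.
\end{theorem}

For binary data with $n_j=n$, the difference $Y_{(T+1-k)}-Y_{(k)}$ is the width of the interval that \cite{TZ} give for the sample proportion of the new task. Covering the population proportion thus costs at most $1/(n+1)$ more in expected width.

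\section{Discussion}

Noise in the historical data does not have to be paid for out of the error budget. It can be paid for in width alone, and Theorem~\ref{thm:opt} determines the price. Our guarantees are marginal over the draw of the new task, as in \cite{TZ}, and also over $W$. The bandwidth must be chosen without looking at the data, and $W$ must be drawn only once. A poor bandwidth costs width but not coverage.

Some questions remain open. We have not determined the constant in Theorem~\ref{thm:opt}(b), and we do not know whether the term $1/n$ in Theorem~\ref{thm:means} is necessary when $T\gg n$. The lower bounds do not cover methods that use task covariates to predict the gap. Finally, the comparisons in this paper are theoretical, and we have not evaluated the procedures on data.

\appendix

\section{Deferred proofs}\label{app}

\subsection{Proof of Theorem~\ref{thm:opt}: upper bounds}

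Assumption~\ref{ass:reg} implies that $g$ and $g'$ are bounded and that $c>0$. We first show that, for small $h$ and large $T$,
\begin{equation}\label{eq:orwidth}
\E\Delta^U\le b+K(h^2+1/T).
\end{equation}
Write $q=\Delta^U$ and $Z=G(q)-G(b)=\frac\alpha2-(1-G(q))$. Define
\[
p(x)=\E F\Big(\frac{\Delta_1-x}{h}\Big)=\E[1-G(x+hW)].
\]
Since $\E W=0$ and $\E W^2=2$, Taylor's theorem gives $|p(x)-(1-G(x))|\le\|g'\|_\infty h^2$ for all $x$. The gap $\Delta_{T+1}$ is independent of $q$, so \eqref{eq:oracle} gives $\E p(q)\ge\frac\alpha2-\frac1{T+1}$. Therefore
\begin{equation}\label{eq:EZ}
\E Z\le K(h^2+1/T).
\end{equation}

Let $G_T$ be the empirical distribution function of $\Delta_1,\dots,\Delta_T$. The average $\frac1T\sum_jF((\Delta_j-x)/h)$ is the expectation over $W$ of $1-G_T(x+hW)$, so it lies within $\|G_T-G\|_\infty$ of $p(x)$. At $x=q$ it equals $m/T$, which lies within $1/T$ of $\alpha/2$. Hence
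\[
|Z|\le\|G_T-G\|_\infty+Kh^2+1/T .
\]
The Dvoretzky--Kiefer--Wolfowitz inequality \cite{Massart} states that $P(\|G_T-G\|_\infty>t)\le2e^{-2Tt^2}$. It gives $\E Z^2\le K(h^4+1/T)$. For a fixed $z_0>0$, small $h$, and large $T$, it also gives $P(|Z|>z_0)\le2e^{-T/K}$.

Near $G(b)$, the inverse of $G$ is twice continuously differentiable, and its derivative at $G(b)$ is $1/c$. So for a suitable $z_0$,
\begin{equation}\label{eq:inverse}
q-b\le Z/c+KZ^2+(|q|+K)\,\one\{|Z|>z_0\}.
\end{equation}
The equation defining $q$ implies $|q|\le\max_{j\le T}|\Delta_j|+h|F^{-1}(m/T)|$, so $\E q^2\le KT$. By Cauchy--Schwarz, the last term of \eqref{eq:inverse} has expectation at most $K\sqrt Te^{-T/K}\le K/T$. Together with \eqref{eq:EZ}, this proves \eqref{eq:orwidth}. By symmetry, $\E\Delta^L\ge a-K(h^2+1/T)$. Theorem~\ref{thm:main} now gives
\[
\ex(C_h)\le2h\eta+K(h^2+1/T).
\]

For $\cE_{\rm SG}$, condition \eqref{eq:eta} holds with $\eta=\sigma^2/h^2$. For $\cE_{\rm CI}$, put $t=\sigma/h\le1$. We use $e^{tx}\le1+tx+t^2e^{|x|}$, together with $\E\xi_1=0$ and $\E e^{|\xi_1|}\le\int_0^1e^r$. Then \eqref{eq:eta} holds with
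\[
\eta=\log\int_0^1e^{tr}+\max_\pm\log\E e^{\pm t\xi_1}\le\bar rt+Kt^2 .
\]
Substituting $h=\sigma^{2/3}$ gives both upper bounds. \qed

\subsection{Proof of Theorem~\ref{thm:opt}: lower bounds}

Let $C$ be valid for the class $\cE$ under study. We may assume $\E|C|<\infty$. All expectations refer to the reference model.

\paragraph{Step 1: length and coverage.}
Let $\rho=\int_{C\triangle I}|g-c|$. By unimodality, $g\ge c$ on $I$ and $g\le c$ outside $I$. This gives the Neyman--Pearson identity
\begin{equation}\label{eq:NP}
c\,(|C|-|I|)=\int_Cg-(1-\alpha)+\rho .
\end{equation}
Unimodality and $g'(a)>0>g'(b)$ also give $\kappa,d>0$ such that $|g(x)-c|\ge\kappa\min\{|x-a|,|x-b|,d\}$ for all $x$. Thus $|C\triangle I|\le4t+\rho/(\kappa t)$ for every $t\in(0,d]$. Optimizing over $t$ when $\rho\le d^2$, and using $1\le\sqrt\rho/d$ otherwise, we get $\min\{|C\triangle I|,1\}\le K\sqrt\rho$. Writing $\|v\|=\max\{\|v\|_1,\|v\|_\infty\}$, it follows that for every function $v$,
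\begin{equation}\label{eq:margin}
\Big|\int_Cv-\int_Iv\Big|\le K\|v\|\sqrt\rho .
\end{equation}

\paragraph{Step 2: the cost of finitely many tasks.}
Let $f=\one_{\R\setminus I}-\alpha$ and $g_1=g\,(1+f/\sqrt T)$. This is a density, with $\|g_1\|\le K$ and $\int_Ig_1=(1-\alpha)(1-\alpha/\sqrt T)$. Consider the model with gap density $g_1$ and the same errors as the reference model. The likelihood ratio of its historical data is $D=\prod_{j=1}^T(1+f(\Delta_j)/\sqrt T)$, and $\E D^2\le(1+1/T)^T\le e$. Validity in this model, \eqref{eq:margin}, and Cauchy--Schwarz give
\[
1-\alpha\le\E\Big[D\int_Cg_1\Big]\le(1-\alpha)\Big(1-\frac\alpha{\sqrt T}\Big)+K\sqrt{\E\rho}.
\]
Hence
\begin{equation}\label{eq:T}
\E\rho\ge\frac1{KT}.
\end{equation}

\paragraph{Step 3: models with the same observations.}
In the reference model, $Y_j$ has density $g_\sigma(y)=\E g(y-\sigma\xi_1)$. Since $\xi_1$ has mean zero and finite variance, Taylor's theorem gives
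\begin{equation}\label{eq:conv}
\|g_\sigma-g\|_\infty\le K\sigma,\qquad\|g_\sigma-g\|_1\le\tfrac12\sigma^2\,\E\xi_1^2\,\|g''\|_1\le K\sigma^2 .
\end{equation}
Let $u_1,u_2\ge0$ be integrable functions, and let $\zeta_1,\zeta_2$ be random variables with laws in $\cE$. Suppose that
\begin{equation}\label{eq:dom}
u_0(y):=g_\sigma(y)-\sum_{i=1}^2\E u_i(y-\zeta_i)\ge0\qquad\text{for all }y.
\end{equation}
Put $\zeta_0=0$, and generate each pair $(\Delta_j,\varepsilon_j)$ as follows. Choose $i\in\{0,1,2\}$ with probability $\int u_i$. Draw $\Delta_j$ from the density proportional to $u_i$, and let $\varepsilon_j$ be an independent copy of $\zeta_i$. Both error classes are closed under mixtures and contain the point mass at zero, so $C$ must have coverage $1-\alpha$ in this model.

Here $Y_j$ again has density $g_\sigma$, so $C$ has the same law as in the reference model. The gaps, however, have density $g_\sigma+v$, where
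\[
v(y)=\sum_{i=1}^2\big(u_i(y)-\E u_i(y-\zeta_i)\big).
\]
Therefore $\E\int_C(g_\sigma+v)\ge1-\alpha$. By \eqref{eq:NP} and \eqref{eq:conv},
\begin{equation}\label{eq:master0}
c\,\ex(C)\ge\E\rho-\E\int_Cv-K\sigma^2 .
\end{equation}
Now apply \eqref{eq:margin}, the bound $K\|v\|\sqrt{\E\rho}\le\frac12\E\rho+\frac12K^2\|v\|^2$, and \eqref{eq:T}. This gives
\begin{equation}\label{eq:master}
c\,\ex(C)\ge-\int_Iv-K\big(\|v\|^2+\sigma^2\big)+\frac1{KT}.
\end{equation}

\paragraph{Step 4: part (a).}
Fix $\gamma\in(0,1)$ and $M<\infty$. Let $R=\min\{r(\Lambda),M\}$, with $\Lambda$ uniform on $(0,1)$. The variables $\zeta_1=-\sigma R$ and $\zeta_2=\sigma R$ have laws in $\cE_{\rm CI}$. Choose disjoint compact intervals centered at $b$ and $a$ on which $g>(1-\gamma/2)c$. Let $u_1$ and $u_2$ be smooth functions with values in $[0,(1-\gamma)c]$, supported in these two intervals respectively, and equal to $(1-\gamma)c$ near their centers. For small $\sigma$, condition \eqref{eq:dom} holds by \eqref{eq:conv}.

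For small $s\ge0$,
\[
\int_I\big(u_1(y)-u_1(y+s)\big)\,dy=-\int_b^{b+s}u_1=-(1-\gamma)cs ,
\]
and the same value is obtained for $u_2(y)-u_2(y-s)$. Hence $-\int_Iv=2(1-\gamma)c\,\sigma\E R$. Also $\|v\|\le K_{\gamma,M}\,\sigma$, for a constant that now depends on $\gamma$ and $M$. By \eqref{eq:master}, for $\sigma$ below a threshold that does not depend on $T$ or $C$,
\[
\ex(C)\ge2(1-\gamma)\,\sigma\,\E R-K_{\gamma,M}\,\sigma^2+\frac1{KT}.
\]
As $\gamma\to0$ and $M\to\infty$, we have $(1-\gamma)\E R\to\bar r$. This proves (a).

\paragraph{Step 5: parts (b) and (c).}
Let $\zeta_1=\pm\sigma$ with equal probabilities; its law is in $\cE_{\rm SG}$. Fix a smooth function $\omega:\R\to[0,1]$ that is supported in $[-1,1]$ and equals $(1+x)/2$ for $|x|\le1/2$. For $2\sigma\le\ell\le\ell_0$, set
\[
u_1(y)=\frac c2\,\omega\Big(\frac{y-b}{\ell}\Big),\qquad u_2=0 .
\]
If the constant $\ell_0$ is small enough, then \eqref{eq:dom} holds by \eqref{eq:conv}, and $v$ is supported in an interval around $b$ that has length at most one and does not contain $a$. Since $v(y)=u_1(y)-\frac12(u_1(y+\sigma)+u_1(y-\sigma))$,
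\[
-\int_Iv=\frac12\Big(\int_b^{b+\sigma}u_1-\int_{b-\sigma}^bu_1\Big)=\frac{c\sigma^2}{8\ell},\qquad\|v\|\le\frac{\sigma^2}2\|u_1''\|_\infty\le\frac{K\sigma^2}{\ell^2}.
\]
For (b), take $\ell=A\sigma^{2/3}$ in \eqref{eq:master}:
\[
c\,\ex(C)\ge\Big(\frac c{8A}-\frac K{A^4}\Big)\sigma^{4/3}-K\sigma^2+\frac1{KT}.
\]
Choosing the constant $A$ large, and then $\sigma$ small, proves (b). For (c), take $\ell=As$ with $A\ge2$. Use \eqref{eq:master0} together with $|\int_Cv-\int_Iv|\le\|v\|_\infty|C\triangle I|$:
\[
c\,\ex(C)\ge\Big(\frac c{8A}-\frac K{A^2}\Big)\frac{\sigma^2}s-K\sigma^2 .
\]
Choosing $A$ large, and then $s$ small, proves (c). \qed

\subsection{Proof of Proposition~\ref{prop:old}}

By hypothesis and \eqref{eq:conv}, $\E\int_Jg\ge1-\alpha+\alpha\lambda-K\sigma^2$. Applying \eqref{eq:NP} to $J$ gives $\ex(J)\ge\alpha\lambda/c-K\sigma^2$. Since $|C|=|J|+2\sigma r(\lambda)$, the first claim follows. Now let $r(\lambda)=z_{1-\lambda/2}$. If $\lambda\ge\sigma\log(1/\sigma)$, the term $\alpha\lambda/c$ alone exceeds the claimed bound for small $\sigma$. Otherwise, the normal tail estimate $z_{1-\lambda/2}\sim\sqrt{2\log(1/\lambda)}$ gives $r(\lambda)\ge(1-o(1))\sqrt{2\log(1/\sigma)}$. \qed

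\subsection{Proof of Theorem~\ref{thm:weighted}}

If $\bar w_{T+1}\ge\alpha/2$ then $\ci=\R$, so assume otherwise. The first inequality of Lemma~\ref{lem:key} holds for the weighted quantile with $\pi_j\propto\bar w_jF'(u_j)$, by the same proof. Hence so does \eqref{eq:transfer}, which does not use exchangeability. Let $F_j=F((\Delta_j-\Delta^U)/h)$, where $\Delta^U$ is now the weighted quantile of the true gaps. By symmetry between the two endpoints, it suffices to show that
\[
\E F_{T+1}\le\frac\alpha2+\sum_{i=1}^T\bar w_i\,d_{\rm TV}(\bD,\bD^i).
\]
For $x\in\R^{T+1}$, let $q(x)$ solve $\sum_{j=1}^{T+1}\bar w_jF((x_j-q)/h)=\alpha/2$, and put $f_i(x)=F((x_i-q(x))/h)\in[0,1]$. For $i\in[T]$ we have $\bar w_i\le\bar w_{T+1}$, and so
\[
\bar w_iF_{T+1}+\bar w_{T+1}F_i\le\bar w_iF_i+\bar w_{T+1}.
\]
Thus, at $q=\Delta^U$, the weighted sum for the vector $\bD^i$ is at most $\sum_{j=1}^T\bar w_jF_j+\bar w_{T+1}=\alpha/2$. The same is true for $\bD^{T+1}=\bD$. It follows that $q(\bD^i)\le\Delta^U$, and hence $F_{T+1}\le f_i(\bD^i)$, for every $i\in[T+1]$. Therefore $\E F_{T+1}\le\E f_i(\bD)+d_{\rm TV}(\bD,\bD^i)$. Averaging with weights $\bar w_i$, and using $\sum_{i=1}^{T+1}\bar w_if_i(\bD)=\alpha/2$, finishes the proof. \qed

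\subsection{Proof of Proposition~\ref{prop:heavy}}

Let $B_j=\{\theta_j\notin[L_j(\delta),U_j(\delta)]\}$. For the analysis, replace the pair $(\hat\theta_j^L,\hat\theta_j^U)$ by $(-\infty,\infty)$ on $B_j$. We claim that the modified pair is an envelope. In the notation of the proof of Lemma~\ref{lem:env}, we have $Z\le\psi(\delta)$ outside $B_j$. For $t<\psi(\delta)$ we have $\ell(t)\ge\delta$, so the bound $P(Z>t\mid\cF)\le\ell(t)$ still holds. Hence $\E[Z\one_{B_j^c}\mid\cF]\le1$, and the lower endpoint is symmetric.

Let $s=\sqrt{\delta/2}$. We may assume $\alpha+2s<1$. By Markov's inequality, at most $s(T+1)$ of the events $B_j$ occur, except with probability $\delta/s$. In that case, the modification increases each sum in \eqref{eq:Q} by at most $s(T+1)$. So $\ci$ contains the interval computed at level $\alpha+2s$ from the modified envelopes and the same $W$. By Theorem~\ref{thm:main}, the miscoverage is at most $\alpha+2s+\delta/s=\alpha+\sqrt{8\delta}$. \qed

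\subsection{Proof of Theorem~\ref{thm:means}}

Let $Y_{T+1}=H(\theta^*)-\tilde\theta_{T+1}$. Given $\cF$, the variables $n(Y_j+\tilde\theta_j)$, $j\in[T+1]$, are independent with laws $\mathrm{Bin}(n,\theta_j)$. Hence $Y_1,\dots,Y_{T+1}$ are exchangeable, and
\[
P(\theta^*\in\ci')=P\big(Y_{(k)}\le Y_{T+1}\le Y_{(T+1-k)}\big)\ge1-\frac{2k}{T+1}\ge1-\alpha .
\]
The function $H$ is independent of $\cF$ and the historical data. It takes each value $i/n$ on an interval of expected length $1/(n+1)$. An interval of length $w$ contains at most $nw+1$ such values, which gives the first bound on the width.

For the second bound, condition on $\tilde\theta_{T+1}$, and let $\Gamma$ be the conditional distribution function of $\theta^*$. Its derivative is $M$-Lipschitz and vanishes outside $[0,1]$, so it is bounded by $M$. Fix $y$ and put $x=y+\tilde\theta_{T+1}$. If $x\notin[0,1)$, the conditional probability that $Y_{T+1}\le y$ equals $\Gamma(x)$. Otherwise it equals $\E\Gamma(V)$, where $V$ is the $(\lfloor nx\rfloor+1)$-st smallest of $n$ independent uniform variables. We have $|\E V-x|\le1/n$ and $\mathrm{Var}(V)\le1/n$, so Taylor's theorem gives $|\E\Gamma(V)-\Gamma(x)|\le K/n$. Averaging over $\tilde\theta_{T+1}$ yields
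\[
\sup_y\big|P(Y_{T+1}\le y)-G(y)\big|\le K/n .
\]

Represent the i.i.d.\ variables $Y_j$ as quantile transforms of i.i.d.\ uniform variables $\Lambda_j$. Since $G$ is continuous, the last display gives $|G(Y_{(i)})-\Lambda_{(i)}|\le K/n$ for every $i$. Let $q=Y_{(T+1-k)}$ and $Z=G(q)-G(b)$. The mean of $\Lambda_{(T+1-k)}$ is within $1/T$ of $G(b)$, and its variance is at most $1/T$. Hence both $\E Z$ and $\E Z^2$ are at most $K(1/n+1/T)$. Since $|q|\le1$, the last term in \eqref{eq:inverse} is at most $KZ^2$, and so $\E q\le b+K(1/n+1/T)$. The lower endpoint is symmetric. \qed

\end{document}
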